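# Exact Equilibria and the Optimal Money Supply in a Scrip System for P2P Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scrip system of Friedman, Halpern, and Kash is known to have approximate equilibria in threshold strategies when agents are numerous and patient. It is shown that, for large $n$, some money supply supports a nontrivial *exact* threshold equilibrium if and only if $\delta>e^{1-1/\alpha}$, where $\delta$ is the discount factor and $\alpha$ the cost of service. The most efficient such equilibrium is identified. When agents are not always able to serve, it uses $n-\Theta(\log n)$ dollars and fails only a $\Theta(\log n/n)$ fraction of requests. For other money supplies, the point at which a common threshold stops being viable is computed. Below it, the gain from deviating is shown to be exponentially small in $n$, and this order cannot be improved. Above it, unequal thresholds can prevent a crash.

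## 1. Introduction

A peer-to-peer network depends on users doing work for one another. A scrip system encourages this by making a user pay for each service with currency that he can earn only by serving. The designer of such a system needs to know whether rational users will take part and how much currency to issue.

Friedman, Halpern, and Kash [6] introduced a model for these questions, with $n$ agents and $M$ dollars. Their main theorem [6, Theorem 4.2] asserts a nontrivial equilibrium in which everyone works when his balance is below a common threshold, provided that $n$ is large and $\delta$ is close enough to 1. The argument treats the distribution of money as constant. The journal version [9], which allows several types of agents, accordingly obtains an $\epsilon$-Nash equilibrium for each fixed $\epsilon>0$, with $M/n$ fixed. A companion paper [8] shows that the equilibrium with the greatest thresholds improves as money is added, until the system crashes. It is noted in [9] that smaller thresholds can give higher welfare. To our knowledge these are still the strongest results for the model; see [14] for a recent account.

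Exact equilibria are known in other models. Johnson, Simchi-Levi, and Sun [7] and Bo, Dawande, and Janakiraman [3] obtain them when each job goes to the poorest volunteer, a rule whose stability is studied in [1, 14]. Berentsen [2] and van der Schaar, Xu, and Zame [15] study threshold behavior in a continuum of randomly matched agents. In [15], high efficiency requires a large threshold and either patience or cheap service. Economies in which an agent holds at most one unit of money go back to Kiyotaki and Wright [10], and Corbae, Temzelides, and Wright [4] study money under directed matching.

We keep the model of [6] and prove the following.

- **Existence.** If $\delta\le e^{1-1/\alpha}$, there is no nontrivial threshold equilibrium for any $n$ or $M$. For every larger $\delta$ and all large $n$, working only when broke is an exact equilibrium if $M$ is slightly below $n$.
- **Efficiency.** We find the best threshold equilibrium over all money supplies and all assignments of thresholds. Its efficiency tends to 1 with $\delta$ held fixed. This settles, for large $n$, the question of the optimal money supply raised in [6].
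- **Common thresholds.** We compute the critical value $m^*$ of $M/n$. Below it, $\epsilon$ can be taken to be $e^{-cn}$. For fixed $M/n$ and patient agents this order is optimal, so in that regime the exact form of the theorem in [6] is false when balances are observable.
- **Unequal thresholds.** For patient agents and every $M\ge n$, there is an $O(1/n)$-Nash equilibrium of efficiency $1-O(1-\delta)-O(1/n)$. If agents are always able to serve, there is an exact one of efficiency $1-1/n$.

Unlike [9], we consider one type of agent, we fix $\delta$ before letting $n$ grow, and we start play in the states that the system occupies in the long run.

Section 2 gives the model. Section 3 bounds the effect that one agent can have on the others. Section 4 analyzes equilibria, Section 5 optimizes the money supply, and Section 6 concludes.

## 2. The Model

In each round $t=0,1,\dots$, a uniformly random agent makes a request. Each other agent is independently *able* to serve with probability $\beta\in(0,1]$, and each able agent decides whether to volunteer. One volunteer, if there is any, is chosen uniformly. The requester gains 1 and pays a dollar to the provider, who bears a cost $\alpha\in(0,1)$. A round lasts $1/n$ units of time, and the discount factor per unit is $\delta\in(0,1)$.

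The *threshold strategy* $S_k$ volunteers exactly when the agent has fewer than $k$ dollars and the requester can pay. We study profiles in which agent $i$ plays $S_{k_i}$. As in [9], a deviating agent may use the whole history, including all balances, the current requester, and the set of able agents. Serving someone who cannot pay costs $\alpha$ and changes no balance, so we ignore that option.

We use the following notation.

- $\theta=\delta^{1/n}$, $r=\ln(1/\delta)$, and $r_n=n(1/\theta-1)$. Thus $r<r_n=r+O(1/n)$, and $\delta>e^{1-1/\alpha}$ is equivalent to $\alpha(1+r)<1$. The expected discount over the wait for an agent's next request is $1/(1+r_n)$.
- $q_z=1-(1-\beta)^z$ is the probability that at least one of $z$ agents is able.
- $X^t$ is the vector of balances. For the agent $i$ under discussion, $K^t=X_i^t$ and $u^t$ is his utility in round $t$. His *payoff* is $E\sum_t\theta^{t+1}u^t$; it is not normalized by $1-\delta$.
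- Agent $j$ is *willing* if $x_j<k_j$, and then has $k_j-x_j$ *vacancies*. The *slack* is $h=\sum_jk_j-M$. Trade eventually stops if $h\le0$, so we assume $h\ge1$.
- $\Omega=\{x:0\le x_j\le k_j,\ \sum_jx_j=M\}$ is the set of states in which nobody exceeds his threshold.

The *efficiency* of a profile is the long-run fraction of requests served. Welfare per round is $1-\alpha$ times the efficiency. A profile is *nontrivial* if its efficiency is positive. It is a *Nash equilibrium* if no agent can gain by deviating from any initial state in $\Omega$. By Lemma 3.1 below, requiring this of one initial state is equivalent.

For any strategy of $i$ and any bounded function $f$ of the state, telescoping gives

$$\text{payoff}-f(X^0)=E\sum_t\theta^{t+1}\Big(u^t+f(X^{t+1})-f(X^t)-\frac{r_n}{n}f(X^t)\Big).\tag{1}$$

The payoff $V$ of $i$'s prescribed strategy satisfies $r_nV(x)=nE[u+V(x')-V(x)]$, where $x'$ is the next state. Taking $f=V$ shows that the gain from a deviation is the discounted sum of its one-round gains, measured by $u+V(x')$. In particular, a strategy is optimal if no one-round change improves it [13].

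Let $s^t$ be the probability that $i$ would be served if he made a request in round $t$. Taking $f=\alpha K$ gives

$$\text{payoff}=\alpha K^0+\frac1nE\sum_t\theta^{t+1}\big((1-\alpha)s^t-\alpha r_nK^t\big).\tag{2}$$

So an agent values access to service and pays a carrying cost on his balance.

## 3. The Game Under Nonstrategic Play

We begin with an observation made in [6] for equal thresholds.

**Lemma 3.1.** *Under a threshold profile, the chain on $\Omega$ is irreducible and its stationary distribution is uniform.*

*Proof.* A dollar moves from an agent $p$ with money to a willing agent $j$ with probability $q_z/(nz)\ge\beta/n^2$, where $z$ counts the willing agents other than $p$. The reverse move has the same $z$, so the transition matrix is symmetric. Any state can be reached by moving dollars from agents who have too many to agents who have too few. ∎

To compare two runs of the system, we give them the same random draws: the requester, the able agents, and a uniformly random order in which the first volunteer gets the job. This is the usual monotone coupling for particle systems [12].

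Fix an agent $i$ and thresholds for the others. For given draws, let $\Phi$ update the others' balances as though $i$ were absent. Let $\Psi$ update them when $i$ makes a request and can pay.

**Lemma 3.2.** *(a) $\Phi$ and $\Psi$ preserve the coordinatewise order.*

*(b) Take two runs, possibly with different amounts of money, in each of which $i$ follows any strategy or is absent. The $\ell_1$ distance between the others' balances is at most its initial value plus the number of trades $i$ has made in the two runs.*

*Proof.* Let $y\le y'$. Everyone willing in $y'$ is willing in $y$. The order can fail only at a coordinate where $y$ and $y'$ agree. If that coordinate is the requester's and he pays in $y'$, he also pays in $y$. If it belongs to an agent who is paid in $y$, then he is the first able and willing agent in $y'$ too, and is paid there. This proves (a).

Since $\Phi$ also conserves money, the argument of Crandall and Tartar [5] gives, for all $y,y'$,

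$$\|\Phi y-\Phi y'\|_1\le\sum_j\big(\Phi(y\vee y')-\Phi(y\wedge y')\big)_j=\|y-y'\|_1 .$$

The actual update equals $\Phi$ unless $i$ trades, in which case it differs from $\Phi$ by one dollar. This proves (b). ∎

Now suppose that $M=\lfloor mn\rfloor$ and the others all play $S_k$, where $k>m>0$ are fixed. Let $\mu_k(\lambda)$ be the mean of the distribution on $\{0,\dots,k\}$ proportional to $\lambda^j$. It increases strictly in $k$, and increases strictly from 0 to $k$ in $\lambda$. Choose $\lambda$ with $\mu_k(\lambda)=m$ and call the resulting distribution $d^*$. This is the maximum-entropy distribution of [6], and $(1-d_0^*)/(1-d_k^*)=\lambda$.

Let $d(x)$ be the empirical distribution of the others' balances. Let $G(\eta)$ be the set of states in which the others have at most $k$ dollars each and $\|d(x)-d^*\|_1\le\eta$.

At least $n-1-M/k$ of the others are always willing, a positive fraction of $n$. Hence a request that $i$ can pay for fails with exponentially small probability. If $i$ volunteers, he gets a job with probability $e(x)/n$, where

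$$e(x)=\frac{1-d_0(x)}{1-d_k(x)}+O(1/n)\tag{3}$$

is bounded.

**Lemma 3.3.** *For each $\eta>0$ there are $\eta',c>0$ such that the following holds for large $n$. If $X^0\in G(\eta')$, then, whatever $i$ does, $\Pr(X^t\notin G(\eta))\le e^{-cn}$ for every $t\le\eta'n^2$.*

*Proof.* Let $Y$ be a stationary run of the other $n-1$ agents, with $M$ dollars and with $i$ absent. By Lemma 3.1, $Y^t$ has the law of independent samples from $d^*$ conditioned to sum to $M$. By the local limit theorem, that event has probability of order $n^{-1/2}$. Hoeffding's inequality therefore puts $d(Y^t)$ within $\eta'$ of $d^*$, except with exponentially small probability.

Relabel the agents of $Y$ so that $Y^0$ is closest to the others' balances in $X^0$. This does not change the law of $d(Y^t)$. Outside the exceptional event for $t=0$, the initial distance is at most $k\eta'n$.

Agent $i$ trades with probability at most $C/n$ per round, for a constant $C$. By the Chernoff bound he makes at most $2C\eta'n$ trades in $\eta'n^2$ rounds, except with exponentially small probability. Lemma 3.2(b) now gives $\|d(X^t)-d^*\|_1\le\eta'+3(k+2C)\eta'$. This is at most $\eta$ for small $\eta'$. ∎

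## 4. The Game Under Strategic Play

A dollar cannot be spent before its owner's next request, which suggests that it is worth at most $1/(1+r_n)$. We first show that this bound survives an agent's influence on everyone else.

**Theorem 4.1.** *If $\delta\le e^{1-1/\alpha}$, there is no nontrivial Nash equilibrium in threshold strategies for any $n$ and $M$.*

*Proof.* In a nontrivial profile some agent $i$ works with positive probability. Compare the prescribed run with one, marked by hats, in which he never volunteers.

We claim that $\hat K^t\le K^t$. While $\hat K^t>0$, we show by induction that each other agent has at least as much money in the hatted run; the claim then follows because money is conserved. If $i$ is the requester, both runs apply $\Psi$. Otherwise the hatted run applies $\Phi$, and the prescribed run gives the others at most what $\Phi$ gives them. Lemma 3.2(a) completes the induction. Once $\hat K^t=0$, it stays 0.

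It follows that the number of extra services $i$ has received in the prescribed run never exceeds the number of jobs he has done. The former number changes only at his requests, so it is at most the number of jobs done before his latest request. By summation by parts, the extra services are worth at most one unit per job, received at the first request after that job. So the prescribed payoff minus the hatted payoff is at most

$$\Big(\frac1{1+r_n}-\alpha\Big)\,E[\text{discounted number of jobs}].$$

This is negative, since $\alpha(1+r_n)>\alpha(1+r)\ge1$. ∎

For the converse, suppose that almost everyone has one dollar. The few agents who are broke then get all the work, so an agent who spends his dollar earns another almost at once. He has no use for a second. Moreover, his own balance tells him all that matters about the others, so we can solve his problem exactly.

**Theorem 4.2.** *Let $2\le M<n$ and $h=n-M$. Everyone playing $S_1$ is a Nash equilibrium if and only if*

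$$0\le\frac{q_h\big((1-\alpha)q_h-\alpha r_n\big)}{r_n+q_h+Mq_h/h}\le\alpha r_n-(1-\alpha)\beta(1-\beta)^h.\tag{4}$$

*Proof.* When $i$ has $j$ dollars, exactly $h-1+j$ of the others are broke. For $j\ge1$ his requests are served with probability $s_j=q_{h-1+j}$. For $j=0$ he gets a job with probability $e/n$, where $e=Mq_h/h$. So the payoff $V$ of $S_1$ depends only on $j$. With $D_j=V(j)-V(j-1)$,

$$r_nV(0)=e(D_1-\alpha),\qquad r_nV(j)=s_j(1-D_j)\quad(j\ge1).$$

Subtracting consecutive equations gives

$$(r_n+s_1+e)(D_1-\alpha)=(1-\alpha)s_1-\alpha r_n,$$

$$(r_n+s_{j+1})(D_{j+1}-\alpha)=(1-\alpha)\beta(1-\beta)^{h-1+j}-\alpha r_n+s_j(D_j-\alpha)\quad(j\ge1).$$

Taking a job at balance $j$ changes $u+V$ by $D_{j+1}-\alpha$, whatever else $i$ knows. The two inequalities in (4) say that $D_1\ge\alpha$ and $D_2\le\alpha$, so they are necessary. They also imply $(1-\alpha)\beta(1-\beta)^h\le\alpha r_n$, and then the last equation gives $D_j\le\alpha$ for all $j\ge2$ by induction. So they are sufficient. ∎

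**Corollary 4.3.** *Let $\delta>e^{1-1/\alpha}$. There is an $h_0$ such that, for all large $n$, everyone playing $S_1$ is a Nash equilibrium whenever $h_0\le n-M\le\alpha rM/2$.*

*Proof.* Since $1-\alpha>\alpha r$, we can choose $h_0$ with $(1-\alpha)q_{h_0}>\alpha r$ and $(1-\alpha)(1-\beta)^{h_0}\le\alpha r/2$. For large $n$, the middle term of (4) is nonnegative and at most $h/M$. The right side is at least $\alpha r/2$. ∎

Corollary 4.3 needs $n$ of order $h_0/(\alpha r)$, which is large if agents are very patient. If the system caps balances at one dollar, only the first inequality in (4) is needed, and this requirement disappears.

We next consider a common threshold with an arbitrary average balance $m$, taking $M=\lfloor mn\rfloor$. Define polynomials in $\lambda$ by

$$P_0=1,\qquad P_1=1+r,\qquad P_{j+1}=(1+r)P_j+\lambda(P_j-P_{j-1}).$$

By induction, $P_{j+1}-P_j$ has nonnegative coefficients and is positive. Also $P_j(0)=(1+r)^j$, and $P_j$ is strictly increasing in $\lambda$ for $j\ge2$. The next lemma solves an agent's problem in a constant environment, as in [2, 6, 15], and then transfers the answer to the finite game.

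**Lemma 4.4.** *Fix $k>m$, let $\mu_k(\lambda)=m$, and let everyone play $S_k$. There are $\eta_0,c>0$ such that, for large $n$ and every initial state in $\Omega\cap G(\eta_0)$:*

*(a) if $\alpha P_k(\lambda)<1<\alpha P_{k+1}(\lambda)$, agent $i$ cannot gain more than $e^{-cn}$ by deviating;*

*(b) if $\alpha P_k(\lambda)>1$ or $\alpha P_{k+1}(\lambda)<1$, he can gain at least $c$.*

*Proof.* Consider the limit problem in which requests arrive at rate 1, job offers arrive at rate $\lambda$, and the discount rate is $r$. Let $v$ be the value of $S_k$, and put $D_j=v(j)-v(j-1)$ and $D_0=1$. Then

$$rv(j)=1-D_j+\lambda\mathbf 1_{j<k}(D_{j+1}-\alpha).$$

Subtracting consecutive equations gives

$$D_{j-1}=(1+r)D_j+\begin{cases}\lambda(D_j-D_{j+1})&1\le j<k,\\ \lambda(D_k-\alpha)&j=k,\\ 0&j>k.\end{cases}$$

Solving downward expresses $D_0$ as an affine function of $D_k$. It equals $\alpha P_k$ at $D_k=\alpha$, and $\alpha P_{k+1}$ at $D_k=(1+r)\alpha$. Since in fact $D_0=1$, the sign of $D_k-\alpha$ is that of $1-\alpha P_k$, and the sign of $D_{k+1}-\alpha$ is that of $1-\alpha P_{k+1}$.

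In case (a), the recursion therefore gives $D_j\ge D_k>\alpha$ for $j\le k$, and $D_j\le D_{k+1}<\alpha$ for $j>k$. In case (b), $S_{k-1}$ or $S_{k+1}$ does strictly better than $S_k$ in the limit problem, from every balance up to $k$.

Now let $i$ play any one of these three strategies in the finite game. Apply (1) with $f$ equal to its limit value, which is bounded. By (3), the conditional mean of the bracket in (1) is always $O(1/n)$, and on $G(\eta)$ it is $(O(\eta)+o(1))/n$. By Lemma 3.3, his payoff from any state of $G(\eta')$ is within $O(\eta)+o(1)$ of the limit value. Taking $\eta$ small proves (b).

In case (a), choose $\eta$ so that this error is less than $\frac12\min_{j\ge1}|D_j-\alpha|$. All successors of a state in $G(\eta'/2)$ lie in $G(\eta')$. So on $G(\eta'/2)$ no one-round deviation gains anything, and elsewhere the one-round gain is bounded. Apply Lemma 3.3 again, with $\eta'/2$ in place of $\eta$, to obtain $\eta_0$ and $c'$. The total gain from any strategy is then $O\big(n(e^{-c'n}+\delta^{\eta_0n})\big)$. ∎

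By the concentration estimate in Lemma 3.3, all but an exponentially small fraction of $\Omega$ lies in $G(\eta_0)$ for every agent. We say *in the steady state* to refer to these initial states.

For $\delta>e^{1-1/\alpha}$, let $\lambda_k=\sup\{\lambda>0:\alpha P_k(\lambda)<1\}$, or 0 if this set is empty. Thus $\lambda_1=\infty$, and $\lambda_k=0$ for large $k$. Define

$$m^*=\max_{k\ge1}\mu_k(\lambda_k),\qquad\text{where }\mu_k(0)=0\text{ and }\mu_k(\infty)=k.$$

**Theorem 4.5.** *Let $\delta>e^{1-1/\alpha}$. If $m<m^*$, there are $k>m$ and $c>0$ such that, for large $n$, everyone playing $S_k$ is an $e^{-cn}$-Nash equilibrium in the steady state. If $m>m^*$, then for every $k>m$ the gain from deviating from $S_k$ stays bounded away from 0 as $n\to\infty$.*

*Proof.* If $m<m^*$, take the largest $k$ with $\mu_k(\lambda_k)>m$. Then $k>m$, and the solution of $\mu_k(\lambda)=m$ has $\lambda<\lambda_k$. It also has $\lambda>\lambda_{k+1}$. This is clear if $\lambda_{k+1}=0$, and otherwise $\mu_k(\lambda_{k+1})<\mu_{k+1}(\lambda_{k+1})\le m$. So Lemma 4.4(a) applies. If $m>m^*\ge1$, every $k>m$ has $k\ge2$ and $\lambda>\lambda_k$, so Lemma 4.4(b) applies. ∎

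The crash point grows like $(1-\delta)^{-1/2}$. To state this precisely, let $F_x$ solve $F''=xF'+F$ with $F(0)=1$ and $F'(0)=0$. Let $y(x)>0$ solve $F_x(y)=1/\alpha$.

**Proposition 4.6.** *As $\delta\to1$,*

$$\sqrt r\,m^*\to\max_{x\in\mathbb R}\frac{\int_0^{y(x)}se^{xs}\,ds}{\int_0^{y(x)}e^{xs}\,ds}\in(0,\infty).$$

*Proof.* Let $k(\lambda)$ be the largest $k$ with $\alpha P_k(\lambda)<1$. It is nonincreasing in $\lambda$, and $m^*=\sup_\lambda\mu_{k(\lambda)}(\lambda)$.

Put $\lambda=1+x\sqrt r$ and $w_j=(P_{j+1}-P_j)/\sqrt r$. The recursion becomes $w_j-w_{j-1}=\sqrt r(P_j+xw_{j-1})$, with $w_{-1}=0$. This is an Euler scheme for $F_x$ with step $\sqrt r$. Hence $\sqrt r\,k(\lambda)\to y(x)$, and $\sqrt r\,\mu_{k(\lambda)}(\lambda)$ tends to the displayed ratio, uniformly for bounded $x$.

For $x\le-B$ we have $\sqrt r\,\mu_{k(\lambda)}(\lambda)\le\sqrt r\,\lambda/(1-\lambda)\le1/B$. For $x\ge B$ the same quantity is at most $\sqrt r\,k(1+B\sqrt r)\to y(B)$. Finally, $y(B)\to0$ as $B\to\infty$, because $F_B'(y)\ge(e^{By}-1)/B$. ∎

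It is natural to hope that the error in Theorem 4.5 can be removed. We show that it cannot. We first need to rule out thresholds that grow with $n$.

**Lemma 4.7.** *For each $c\in(0,1]$ there are $J$ and $\epsilon>0$ such that the following holds for large $n$. Suppose that in some state of $\Omega$ we have $J\le x_i<k_i$ and at least $cn$ others have money. Suppose also that, if $i$ never volunteers from that state, his first $J$ requests are all served with probability at least $1-\epsilon$. Then the profile is not a Nash equilibrium.*

*Proof.* For the first $\lfloor cn/2\rfloor$ rounds, at least $cn/2$ others have money. Under $S_{k_i}$, until he first works, $i$ therefore gets a job with probability at least $c\beta/(2n)$ per round. His expected discounted cost is thus at least some $\kappa>0$ independent of $n$ and $J$, and his payoff is at most $1/r_n-\kappa$. Never volunteering yields at least $(1-(1+r_n)^{-J})/r_n-J\epsilon$. This is larger if $J$ is large and $\epsilon$ is then taken small. ∎

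The obstacle to exactness is that, very rarely, all the money ends up in a few hands. Work is then scarce for a long time, and an agent at his threshold prefers to keep working.

**Theorem 4.8.** *Fix $\alpha$, $\beta$, and $m>0$. There is a $\delta_0<1$ such that, for each $\delta>\delta_0$ and all large $n$, no common threshold gives a nontrivial Nash equilibrium with $M=\lfloor mn\rfloor$. For the threshold in Theorem 4.5, every agent can gain at least $e^{-Cn}$ from every state of $\Omega$, for some constant $C$.*

*Proof.* Thresholds $k\le m$ are trivial. Take $J$ from Lemma 4.7 with $c=\min(m,1)/2$. If $k>\max(J,2m)$, give $i$ exactly $J$ dollars and spread the rest evenly. At least $n/2-1$ others are always willing, so that lemma applies. Finitely many $k$ remain. By Lemma 4.4(b), we need consider only those with

$$\alpha P_k(\lambda)\le1\le\alpha P_{k+1}(\lambda),\qquad \mu_k(\lambda)=m.$$

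We first estimate such $k$ as $\delta\to1$. We have $k\to\infty$, since for fixed $k$ we would have $P_{k+1}(\lambda)\to1$. Put $\lambda_*=m/(1+m)$. Since $\mu_k(\lambda_*)<m$, we have $\lambda>\lambda_*$.

Let $\xi_-<1+r<\xi_+$ be the roots of $\xi^2-(1+r+\lambda_*)\xi+\lambda_*$. Then $P_k(\lambda_*)=A\xi_+^k+(1-A)\xi_-^k$, where $A=(1+r-\xi_-)/(\xi_+-\xi_-)\in(0,1)$. As $r\to0$, we have $A\to1$ and $\xi_+=1+(1+m)r+O(r^2)$. So $\alpha P_k(\lambda_*)\le1$ gives

$$\limsup\,(1+m)rk\le\ln(1/\alpha).\tag{5}$$

Let $x^*$ be a state in which $\lfloor M/k\rfloor$ agents, including $i$, have $k$ dollars and one other agent holds the remainder. Start from $x^*$ or one of its successors, and let $n\to\infty$ with $\delta$ and $k$ fixed. The vector $d(X^t)$ takes steps of size $O(1/n)$, and its drift is a Lipschitz function of $d$ divided by $n$, up to $O(1/n^2)$. By the law of large numbers for such chains [11, 16], $d(X^{\lfloor nt\rfloor})$ converges in probability, uniformly on bounded intervals, to the solution of

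$$d_j'=\mathbf 1_{j\ge1}(\ell d_{j-1}-d_j)-\mathbf 1_{j<k}(\ell d_j-d_{j+1}),\qquad \ell=\frac{1-d_0}{1-d_k}.$$

By (3), agent $i$ in the limit receives job offers at rate $\ell(t)$. For large $k$ we have $d_k\le m/k\le1/2$, so $\ell\le2$.

We need two bounds on $\ell$. First, the agents who start broke can hold only money that the others have spent. So $1-d_0(t)\le m(1+t)/k$, and

$$\ell(t)\le2m(1+t)/k.\tag{6}$$

Second, put $y=1-k^{-1/2}$ and $\psi=\sum_jd_j(1-y^j)/(1-y)\in[0,m]$. The differential equation and the identity $d_0=1-\ell(1-d_k)$ give

$$y\psi'=(1-y)\big(\psi-\ell(1+y\psi)\big)+\ell d_k(1-y^{k+1}).$$

Dividing by $(1-y)(1+y\psi)$ and rearranging,

$$\ell\le\frac m{1+ym}+\frac{2m}{\sqrt k}-\sqrt k\,\big(\ln(1+y\psi)\big)'.\tag{7}$$

Let $a=1/(4(1+m))$. On $[0,ak]$, (6) gives $\ell\le\lambda_*/2+o(1)<1/2$. Integrating (7) from $ak$ onward, we get, uniformly for $ak\le t\le(1+m)k$,

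$$\int_0^t\ell\le\lambda_*t-a\lambda_*k/2+o(k).$$

Let $R(t)$ be the number of offers minus the number of requests by time $t$. Put $T=(1+m)(1-a\lambda_*/4)k$. By Doob's inequality, $R$ stays within $o(k)$ of its mean on $[0,T]$ with probability tending to 1. In that case $R$ is negative on $[ak,T]$ and $R(T)<-(k+1)$.

For each fixed $b$, (6) shows that the first $b$ events are requests with probability tending to 1. Since $2^R$ is a supermartingale on $[0,ak]$, the walk then returns to 0 before time $ak$ with probability at most $2^{-b}$. Hence, with probability tending to 1, $R$ leaves 0 downward and reaches $-(k+1)$ by time $T$ without returning to 0.

Let $D$ be the limiting value, under $S_k$, of starting with $k+1$ dollars rather than $k$. The extra dollar eventually either saves a job or buys a service. On the event just described, it buys a service by time $T$. By (5),

$$D\ge(1-o(1))e^{-rT}\ge\alpha^{1-a\lambda_*/4}-o(1).$$

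So $D>\alpha$ once $\delta$ is close to 1. For such $\delta$ and large $n$, taking a job in state $x^*$ raises $i$'s payoff by $D-\alpha+o(1)>0$. Thus $S_k$ is not an equilibrium, and volunteering once at $x^*$ gains an amount of order $1/n$.

Finally, consider a state from which $l$ dollars must move to reach $x^*$. At least $l/k$ agents have too many dollars, and at least $l/k$ have too few. The next round reduces $l$ with probability at least $\beta(l/kn)^2$. Since $l!/n^l\ge e^{-n}$, the chain reaches $x^*$ within $M$ rounds with probability at least $(\beta/k^2)^Me^{-2n}$. This gives the bound $e^{-Cn}$. ∎

The crash at $m^*$ also depends on the thresholds being equal. If the slack is small, an agent who runs down his balance removes the vacancies on which his own service depends. This gives him a reason to work however rich he is.

**Theorem 4.9.** *Suppose that $\alpha r<(1-\alpha)\beta$. For all large $n$ there is an $h\ge1$ such that the following holds for every $M$ and all thresholds $k_j\ge1$ with slack $h$.*

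*(a) From every state of $\Omega$, no agent can gain more than $C/n$, and the efficiency is at least $1-\frac{\alpha r}{(1-\alpha)\beta}-C/n$. Here $C$ depends only on $\alpha$, $\beta$, and $\delta$.*

*(b) If $\beta=1$, then $h=1$, the profile is an exact Nash equilibrium, and its efficiency is $1-1/n$.*

Such thresholds exist for every $M\ge n$, and they can be chosen to differ by at most 1.

*Proof.* Let $h$ maximize $\varphi(H)=(1-\alpha)q_H-\alpha r_nH$ over the integers $H\ge0$. For large $n$ we have $1\le h\le1/(\alpha r)$.

(a) Whatever $i$ does, the others have $H=h+K-k_i$ vacancies, so $s\le q_H$. The summand in (2) is therefore at most $g=\varphi(h)-\alpha r_n(k_i-h)$.

Now let $i$ play $S_{k_i}$, and let $Y$ be $h$ minus the number of willing others. The summand equals $g$ when $Y=0$, and it is always at least $g-1$.

The variable $Y$ rises by at most 1 in a round, and only if the requester is willing or is $i$. This has probability at most $(h+1)/n$. If $Y>0$, then $i$ has a vacancy or someone has two. With probability at least $\beta/(2h)$, that agent serves a requester other than $i$ who is at his threshold, and $Y$ falls. Hence

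$$E[Y^{t+1}-Y^t]\le\frac{h+1}n-\frac\beta{2h}\Pr(Y^t>0).$$

Multiplying by $\theta^{t+1}$ and summing shows that $\sum_t\theta^{t+1}\Pr(Y^t>0)=O(1)$. By (2), the prescribed payoff is within $O(1/n)$ of the upper bound.

In the stationary distribution the same inequality gives $\Pr(Y>0)=O(1/n)$, so the efficiency is at least $q_h-O(1/n)$. Since $\varphi(h+1)\le\varphi(h)$, we have $1-q_h\le\alpha r_n/((1-\alpha)\beta)$.

(b) Here $h=1$. Index $i$'s state by $j=K-k_i+1$, the number of vacancies among the others. At $j=0$ he cannot be served, and he gets a job with probability $(n-1)/n$. At $j\ge1$ he is always served. These are the equations in the proof of Theorem 4.2, with $h=1$ and $M=n-1$, and (4) holds for large $n$. A request fails only when its maker holds the vacancy. ∎

## 5. Social Welfare and Scalability

With $n-h$ dollars, $S_1$ has efficiency

$$f_n(h)=(1-h/n)\,q_h.$$

A larger $h$ leaves more agents broke, while a smaller $h$ makes it more likely that no willing agent is able. We show that the best compromise cannot be beaten by any other threshold equilibrium.

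**Theorem 5.1.** *Let $\beta<1$ and $\delta>e^{1-1/\alpha}$. For all large $n$, the most efficient threshold equilibria, over all $M$ and all $k_1,\dots,k_n$, are exactly those in which everyone plays $S_1$ and $n-M$ maximizes $f_n$. For these,*

$$n-M=\frac{\ln n}{\ln(1/(1-\beta))}+O(1),\qquad\text{efficiency}=1-\frac{n-M+O(1)}{n}.$$

*Proof.* The difference $f_n(h+1)-f_n(h)=\beta(1-\beta)^h(1-(h+1)/n)-q_h/n$ is decreasing in $h$. It changes sign where $(1-\beta)^h=\Theta(1/n)$. This gives both estimates, and Corollary 4.3 shows that the maximizing profile is an equilibrium.

If all thresholds are at most 1 and the slack is $h$, the efficiency is $(M/n)q_h\le f_n(h)$. Equality holds only if all thresholds are 1. It thus suffices to prove that, in any sequence of equilibria with $n\to\infty$ and efficiency tending to 1, all thresholds are eventually at most 1.

Fix such a sequence, and let $Z$ be the stationary number of willing agents. The failure rate is at least $E(1-\beta)^Z$, and at least the expected fraction of agents who are broke. So in probability $Z\to\infty$ and the broke fraction tends to 0. In particular $h\to\infty$, and only $o(n)$ thresholds are 0.

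*Step 1: the thresholds are bounded.* Take $J$ and $\epsilon$ from Lemma 4.7 with $c=1/2$, and suppose that $k_i>J$ along a subsequence. Let $X$ be a stationary run. With probability tending to 1, we can move at most $J$ dollars to or from $i$ in $X^0$ so that $J\le x_i<k_i$ and at least $n/2$ others have money. From this state start a second run, with the same draws, in which $i$ never volunteers.

Fix $T$. In $Tn$ rounds, $i$ makes at most $2T$ trades in expectation in the stationary run and at most $T$ in the second. By Lemma 3.2(b), the numbers of willing others in the two runs differ by an amount whose expectation is bounded. So in the second run, the probability that no other agent is able and willing in round $t$ tends to 0, uniformly for $t\le Tn$.

Agent $i$ is the requester with probability $1/n$ in each round, independently of this event. Taking $T$ large, his first $J$ requests are thus all served with probability tending to 1. Some starting state therefore meets the hypotheses of Lemma 4.7, a contradiction. So eventually all $k_i\le J$.

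*Step 2: $h=o(n)$.* Suppose that $h\ge cn$ along a subsequence. At least $cn/J$ agents are willing in every state. An agent then earns a dollar with probability at most $C/n$ per round, for a constant $C$. If he has money, he spends one with probability at least $\beta/n$. Balancing the stationary flows gives

$$\beta\Pr(x_i=j+1)\le C\Pr(x_i=j).$$

Since $x_i\le J$, every agent is broke with probability bounded away from 0, a contradiction.

*Step 3: no threshold exceeds 1.* Suppose that $k_i\ge2$, start $i$ with $k_i$ dollars, and let him play either $S_{k_i}$ or $S_{k_i-1}$. In every state reached, between $(h-J)/J$ and $h$ of the others are willing, and $o(n)$ are broke. So when he has money he is served with probability tending to 1. When he volunteers he gets jobs at rate at least $(n-o(n))\beta/(h+1)\to\infty$.

His expected discounted number of jobs is at most $1/r_n$, because he never does more jobs than he has received services. So the discounted time he spends below his chosen threshold tends to 0.

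Under $S_{k_i}$, his balance is therefore almost always $k_i$, and (2) gives a payoff of $(1-\alpha)/r+o(1)$. Under $S_{k_i-1}$, it is $k_i$ until his first served request and almost always $k_i-1\ge1$ afterwards. Then (2) gives $(1-\alpha)/r+\alpha/(1+r)+o(1)$. So the profile is not an equilibrium. ∎

Thus the optimal ratio $M/n$ tends to 1, and the optimal $M$ for large $n$ does not depend on $\alpha$ or $\delta$. This contrasts with the preliminary computations for $\beta=1$ in [6], which suggested a ratio that increases with $\delta$. For $\beta=1$, Theorem 4.2 shows that $M=n-1$ already gives efficiency $1-1/n$. There is no conflict with [8], which optimizes the equilibrium with the greatest thresholds.

It was also asked in [6] whether equilibria outside the threshold class might be better. Since efficiency never exceeds 1, they can be better by at most $O(\log n/n)$.

## 6. Conclusion

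We have determined how patient agents must be for an exact threshold equilibrium to exist, and which such equilibrium is best in a large system. The resulting design is simple: give one dollar to all but logarithmically many agents, and have agents work only when they are broke. When a common threshold is used with a fixed average balance below $m^*$, the incentive to deviate is exponentially small, but for patient agents it is not zero.

Several questions remain open.

- We do not know for which $M$ unequal thresholds give an exact equilibrium when $\beta<1$. Theorem 4.9 gives only an error of $O(1/n)$ in that case.
- The equilibria of Theorems 4.9 and 5.1 require fine control of the slack. We have not studied whether agents would converge to them, or how they respond to newcomers, hoarders, or sybils.
- Condition (4) can be checked agent by agent, so agents may have different costs and discount factors. Different request rates and abilities, as in [9], need a further argument.
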